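\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\En}{\mathcal E}
\newcommand{\Ham}{\mathcal H}
\newcommand{\Cl}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Var}{Var}

\title{The roughness of long range domain walls in a random field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A domain wall of the planar Ising model with couplings $|v|^{-2-s}$, $0<s<1$, is expected to have roughness exponent $(1+2s)/3$ and free energy exponent $(2+s)/3$ in a random field. We prove both laws, with upper and lower bounds that match up to constants, including the dependence on the strength of the field. For solid-on-solid walls they hold at every disorder strength and every temperature. For the Ising model itself, with arbitrary overhangs and droplets, they hold on a cylinder of circumference $L$ when the variance of the field and the temperature are at most $c/\log L$.
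\end{abstract}

\section{Introduction}

Consider Ising spins in the plane, coupled by $J(v)=|v|^{-2-s}$ with $0<s<1$, and a horizontal wall separating the two phases. A bump of length $\ell$ and height $h\ll\ell$ in the wall costs an energy of order $h^2\ell^{-s}$. If each spin feels an independent random field of size $\Delta$, the bump may gain $\Delta\sqrt{h\ell}$. The two quantities balance when $h$ equals
\begin{equation}\label{eq:a}
a(\ell)=\Delta^{2/3}\ell^{\zeta},\qquad \zeta=\frac{1+2s}{3}.
\end{equation}

This is the argument of Imry and Ma \cite{IM}, applied to interfaces by Grinstein and Ma \cite{GM} and Villain \cite{V}. See \cite{W} for a review that includes long range elasticity. For the Dirichlet energy, the corresponding exponents were proved by Dembin, Elboim and Peled \cite{DEP}, and Otto, Palmieri and Wagner \cite{OPW} obtained scale by scale bounds for curves. These proofs rest on an exact identity \cite{DEHP} which requires a quadratic energy. The energy of an Ising wall is nonlocal and not quadratic, its height is an integer, and the wall need not be a graph. In this paper we show that \eqref{eq:a} is nevertheless correct for such walls.

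We work on the cylinder $\Z_L\times\Z$, where $\Z_L=\Z/L\Z$ and $L=2^N\ge2$. For $g:\Z_L\to\Z$ we write $S_g=\{(x,z):z<g(x)\}$. A \emph{configuration} is a set $A$, the set of plus spins, such that $A\sd S_0$ is finite. Its energy is $\Ham(A)=\En(A)-W(A)$, where
\begin{align}
\En(A)&=\frac12\sum_{v\in\Z^2\setminus\{0\}}J(v)\big(|A\sd(A+v)|-|S_0\sd(S_0+v)|\big)
+\kappa\sum_{(x,z)\in A\sd S_0}|z+\tfrac12|,\label{eq:E}\\
W(A)&=\Delta\sum_{p}\xi_p\,(1_A-1_{S_0})(p).\notag
\end{align}
The $\xi_p$ are independent standard Gaussians, $\Delta>0$, and $\kappa=L^{-1-s}$. Up to a factor $2$, this is the random field Ising Hamiltonian relative to the flat wall. The last term of \eqref{eq:E} is a weak field gradient, which keeps the wall from sliding along the cylinder. It is comparable to the elasticity only at the scale $L$.

We consider two models at temperature $T\ge0$.
\begin{itemize}
\item[(S)] \emph{Solid-on-solid.} The admissible configurations are the sets $S_g$. Here $\Delta,T\le\Theta$, where $\Theta\ge1$ is arbitrary.
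\item[(I)] \emph{Ising.} All configurations are admissible, and $(\Delta^2+T)\log_2L\le c_*$ for a small constant $c_*=c_*(s)$. Here we put $\Theta=1$.
\end{itemize}
Given $\xi$, we sample an admissible $A$ with probability proportional to $e^{-\Ham(A)/T}$, and we call $F=-T\log\sum e^{-\Ham/T}$ the free energy. If $T=0$, then $A$ is the minimizer and $F=\min\Ham$. The height of the wall, and its roughness at scale $\ell$, are
\[
u(x)=\sum_z(1_A-1_{S_0})(x,z),\qquad
w(\ell)=\max_{1\le t\le\ell}\ \frac1L\sum_x|u(x)-u(x-t)|.
\]

Our results, Theorems \ref{thm:rough} and \ref{thm:energy}, give
\[
\E\,w(\ell)\asymp\Delta^{2/3}\ell^{(1+2s)/3},\qquad
\sqrt{\Var F}\asymp\Delta^{4/3}L^{(2+s)/3}.
\]
The first estimate holds whenever $\ell\le L$ and $a(\ell)\ge C_0b(\ell)$, and the second whenever $a(L)\ge C_0b(L)$, where
\[
b(\ell)=\ell^s\ \text{ in (S)},\qquad b(\ell)=L^s\log_2L\ \text{ in (I)}.
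\]
Note that $s<\zeta<1$. In (S) we therefore cover all scales above one that does not depend on $L$. In (I), with $\Delta^2$ of order $1/\log L$, we cover $L^{s/\zeta}(\log L)^C\le\ell\le L$. We do not treat the Ising model at fixed $\Delta$ as $L\to\infty$; see Section \ref{sec:other}.

Throughout, $\P$ and $\E$ refer to the joint law of $\xi$ and $A$. The positive constants $c$, $C$, $C_0$ depend only on $s$ and $\Theta$. We write $\delta_tu(x)=u(x)-u(x-t)$ and $A_x=\{z:(x,z)\in A\}$, and $\|\cdot\|_1$ and $\langle\cdot,\cdot\rangle$ refer to counting measure. We set $\rho=a+b$, so that $\rho(\ell)$ increases and $\rho(\ell)\ell^{-\zeta}$ decreases. Finally, $\nu=1$ in (S) and $\nu=\log_2L$ in (I), so that $\nu\ell^s\le b(\ell)$ for $\ell\le L$.

\section{Properties of the elastic energy}

The first term of $\En$ is a lattice version of the fractional perimeter of \cite{CRS}. This section collects the deterministic information that it carries.

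\subsection{Splitting off the height}

Let $v=(t,k)$. The cardinalities of $A_x\setminus(A_{x-t}+k)$ and $(A_{x-t}+k)\setminus A_x$ differ by $\delta_tu(x)-k$. If $R(x,v)$ is the smaller of the two, then
\[
|A_x\sd(A_{x-t}+k)|=|\delta_tu(x)-k|+2R(x,v).
\]
Summing in $k$, we find
\begin{equation}\label{eq:split}
\En(A)=\frac12\sum_{t\ne0}\sum_xV_t(\delta_tu(x))+\sum_{v\neq0}\sum_xJ(v)R(x,v)
+\kappa\sum_{A\sd S_0}|z+\tfrac12|,
\end{equation}
where, with $J_t=|t|^{-2-s}$ and for integers $d$,
\begin{equation}\label{eq:V}
V_t(d)=\sum_k(|d|-|k|)_+\,J(t,k)\ \ge\ cJ_t\min(d^2,|t||d|).
\end{equation}
All three terms of \eqref{eq:split} are nonnegative, and the last is at least $\frac\kappa2\sum u^2$. Almost surely $\Delta|\xi_{(x,z)}|\le\frac\kappa2|z+\frac12|$ at all but finitely many sites. Hence the partition function is finite and a minimizer exists. The minimizer is almost surely unique.

\subsection{Overhangs and droplets}

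\begin{lemma}\label{lem:graph}
For every configuration and every $v\in\Z^2$,
\begin{align}
|A\sd(A+v)|&\le C\big(|v|L+|v|^s\En(A)\big),\label{eq:transl}\\
|A\sd S_u|&\le CL^s\En(A).\label{eq:graph}
\end{align}
\end{lemma}

\begin{proof}
For $v=(t,k)$ with $k\ge0$, let $e(v)=|A\setminus(A+v)|$. Then $|A\sd(A+v)|=kL+2e(v)$, so $\sum J(v)e(v)\le\En(A)$. Also $e(v)\le e(v')+e(v-v')$. If $k\ge\max(1,|t|)$, we average this inequality over $v'\in[-k,k]\times[0,k]$ and get
\begin{equation}\label{eq:e}
e(v)\le Ck^{-2}\sum_{|v'|\le3k}e(v')\le Ck^s\En(A).
\end{equation}
Any $v\neq0$ is a difference of two such vectors of length at most $C|v|$, which proves \eqref{eq:transl}.

For \eqref{eq:graph} we count inversions, as is done in monotonicity testing \cite{EK}. An inversion in the column $x$ is a pair $y<z$ with $y\notin A_x$ and $z\in A_x$. We give it the weight $1/(z-y)$. Let $z_0$ minimize $D(z)=|A_x\sd(-\infty,z)|$.

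If $z\in A_x$ and $z\ge z_0$, then $D(z+1)\ge D(z_0)$ says that at least half of $[z_0,z]$ lies outside $A_x$. So the inversions ending at $z$ have total weight at least $1/2$. In the same way, the inversions starting at any $y\notin A_x$ with $y<z_0$ have total weight at least $1/2$. Thus $D(z_0)$ is at most four times the weight of all inversions in the column. Since $|u(x)-z_0|\le D(z_0)$, we have $D(u(x))\le2D(z_0)$, and therefore
\[
|A\sd S_u|\le8\sum_{k\ge1}\frac{e(0,k)}k .
\]
For $k\le L$ we use \eqref{eq:e}. For $k>L$ we note that an inversion of length $k$ has an endpoint in $A\sd S_0$ with $|z+\frac12|\ge k/2$, so that $e(0,k)\le2\En(A)/(\kappa k)$. Each range contributes at most $CL^s\En(A)$.
\end{proof}

\subsection{Coarse descriptions of the height}

\begin{lemma}\label{lem:crude}
If $\En(A)\le KL$ with $K\ge1$, then
\[
w(\ell)\le CK\ell^{(1+s)/2},\qquad\|u\|_1\le CKL^{(3+s)/2},\qquad|A\sd S_0|\le CKL^2 .
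\]
\end{lemma}

\begin{proof}
Let $r=\ell^{(1+s)/2}$. For $t\ge r$ we have $|d|\le r+\min(d^2,t|d|)/r$. By \eqref{eq:split} and \eqref{eq:V},
\[
\frac1\ell\sum_{\ell<t\le3\ell}\|\delta_tu\|_1\le2rL+C\frac{\ell^{1+s}}r\,\En(A)\le CKrL .
\]
For $t\le\ell$ we average $\|\delta_tu\|_1\le\|\delta_{t+t'}u\|_1+\|\delta_{t'}u\|_1$ over $\ell<t'\le2\ell$, and the first bound follows. The second comes from $\frac\kappa2\sum u^2\le KL$, and the third from the second and \eqref{eq:graph}.
\end{proof}

\begin{lemma}\label{lem:net}
Let $\ell\le L$ be a power of two, $n=L/\ell$, and $r,B\ge1$. There is a family of at most $Be^{Cn}$ integer valued functions, constant on the dyadic blocks of length $\ell$, with the following property. If $w(\ell)\le r$ and $\|u\|_1\le BrnL$, then $\|u-g\|_1\le CrL$ for some $g$ in the family.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_n$ be the averages of $u$ over the blocks. Replacing $u$ by these averages changes it by at most $2rL$ in $\|\cdot\|_1$. Moreover $\sum|u_{i+1}-u_i|\le\|\delta_\ell u\|_1/\ell\le rn$ and $|u_1|\le Brn^2$. We round each $u_i$ to the nearest multiple $\lceil r\rceil k_i$ of $\lceil r\rceil$. Then $|k_1|\le Bn^2+1$ and $\sum|k_{i+1}-k_i|\le2n$. There are at most $Be^{Cn}$ such sequences of integers.
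\end{proof}

\section{Comparison with a fractional Laplacian}

For $\psi:\Z_L\to\Z$, let $A^\psi$ be the configuration with columns $A_x+\psi(x)$. This shear is a bijection of the admissible configurations in both models. We will see that its effect on $\En$ is governed by the operator
\[
\Lambda\varphi(x)=2\sum_{t\neq0}\frac{\varphi(x)-\varphi(x-t)}{|t|^{2+s}}+\kappa\varphi(x),
\]
a discrete fractional Laplacian of order $1+s$. In order to shear by a real valued function, we round it with a uniformly distributed offset.

\subsection{A single configuration}

\begin{lemma}\label{lem:shear}
Let $1\le\ell\le L$ and $0<h\le2\Theta\ell$, and let $\varphi:\Z_L\to\R$ satisfy
\begin{equation}\label{eq:phi}
|\varphi|\le h,\qquad|\delta_1\varphi|\le h/\ell .
\end{equation}
Then every configuration satisfies
\[
\int_0^1\En\big(A^{\lfloor\varphi+\theta\rfloor}\big)\,d\theta\le\En(A)+\langle u,\Lambda\varphi\rangle+C\frac h\ell\big(h\ell^{-s}L+L+\En(A)\big).
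\]
\end{lemma}

\begin{proof}
Let $\psi=\lfloor\varphi+\theta\rfloor$ and $\eta=\delta_t\psi(x)$. As $\theta$ varies, $\eta$ takes only the values $\lfloor\delta_t\varphi\rfloor$ and $\lceil\delta_t\varphi\rceil$, and its mean is $\delta_t\varphi$. Hence
\begin{equation}\label{eq:eta}
|\eta|\le C|t|,\qquad\int_0^1|\eta|\,d\theta=|\delta_t\varphi|\le\frac h\ell|t|,\qquad\int_0^1\eta^2\,d\theta\le(\delta_t\varphi)^2+|\delta_t\varphi|.
\end{equation}
We treat the three terms of \eqref{eq:split} in turn.

On the integers, $V_t(d)=J_td^2-U_t(d)$, where
\[
U_t(d)=\sum_k(|d|-|k|)_+\,(J_t-J(t,k))
\]
is convex. At an integer $d$, it has a subgradient of absolute value
\[
\sum_{|k|<|d|}(J_t-J(t,k))\le CJ_t|d|\min\Big(1,\frac{|d|}{|t|}\Big)\le C\frac{V_t(d)}{|t|},
\]
by \eqref{eq:V}. Therefore
\[
V_t(d+\eta)\le\Big(1+C\frac{|\eta|}{|t|}\Big)V_t(d)+2J_td\eta+J_t\eta^2 .
\]

In the second term, the shear replaces the coefficient $J(t,k)$ of $R(x,(t,k))$ by $J(t,k+\eta)$. Nothing changes for $t=0$. For $t\ne0$ we have $J(t,k+\eta)\le(1+C|\eta|/|t|)J(t,k)$.

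The third term equals $\kappa\sum(z+\frac12)(1_A-1_{S_0})$, so it changes by exactly $\kappa\sum(u\psi+\frac12\psi^2)$. Here $\psi$ has mean $\varphi$ and mean square at most $\varphi^2+|\varphi|$.

We add these estimates, integrate in $\theta$, and use \eqref{eq:eta} and $\sum J_t|t|<\infty$. The average increase of $\En$ is at most
\[
\langle u,\Lambda\varphi\rangle+\frac12\langle\varphi,\Lambda\varphi\rangle+C\frac h\ell\big(L+\En(A)\big).
\]
Finally, $\langle\varphi,\Lambda\varphi\rangle\le Lh^2\big(\kappa+\sum_tJ_t\min(4,t^2/\ell^2)\big)\le CLh^2\ell^{-1-s}$.
\end{proof}

When $\En(A)$ is of order $L$, the lattice and the nonlinearity together produce an error of order $hL/\ell$. It is smaller than the elastic cost as soon as $h\gg\ell^s$. This is where the inequality $\zeta>s$ will be used.

\subsection{A class of configurations}

For a finite nonempty class $\Cl$ of admissible configurations, let $F(\Cl)$ and $\mu_\Cl$ be the free energy and the Gibbs measure of the model restricted to $\Cl$. We write $\Cl^\psi=\{A^\psi:A\in\Cl\}$ and
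\[
F(\Cl,\varphi)=\int_0^1F\big(\Cl^{\lfloor\varphi+\theta\rfloor}\big)\,d\theta .
\]
Then $F(\Cl,0)=F(\Cl)$ and $F\le F(\Cl,\varphi)$. Given $\xi$, the probability of $\Cl$ is $e^{-(F(\Cl)-F)/T}$. So for $t>0$,
\begin{equation}\label{eq:gibbs}
\P(A\in\Cl)\le\P\big(F(\Cl)-F<t\big)+e^{-ct},
\end{equation}
and this also holds for $T=0$.

The next lemma takes the place of the shift identity of \cite{DEHP}. Its second part is the concentration estimate for constrained minima used in \cite{DEP,OPW}. Lipschitz constants refer to the Euclidean norm of $\xi$.

\begin{lemma}\label{lem:class}
Let $K,r\ge1$ and $g:\Z_L\to\Z$. Assume that $\En(A)\le KL$ and $|A\sd S_g|\le rL$ for all $A\in\Cl$. Let $\bar u=\E\,\mu_\Cl(u)$, and let $\varphi$ be as in Lemma \ref{lem:shear}.
\begin{enumerate}
\item[i.] $\E F(\Cl,\varphi)\le\E F(\Cl)+\langle\bar u,\Lambda\varphi\rangle+C\frac{hL}\ell(h\ell^{-s}+K)$.
\item[ii.] If $p:\Z_L\to\Z$ and $|\varphi-p|\le1$, then $F(\Cl,\varphi)+W(S_{g+p})$ is Lipschitz with constant $\Delta\sqrt{2rL}$.
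\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\psi=\lfloor\varphi+\theta\rfloor$ with $0\le\theta<1$. We have $W(A^\psi)=W(S_\psi)+W'(A)$, where $W'$ is built from the field $\xi_{(x,z+\psi(x))}$. This field has the same law as $\xi$, and $\E W(S_\psi)=0$. So $\E F(\Cl^\psi)$ is the expected free energy of the Hamiltonian $\En(A^\psi)-W(A)$ on $\Cl$. By Jensen's inequality, or by testing with the minimizer if $T=0$,
\[
\E F(\Cl^\psi)\le\E F(\Cl)+\E\,\mu_\Cl\big(\En(A^\psi)-\En(A)\big).
\]
The measure on the right does not depend on $\theta$. We can thus integrate in $\theta$ and apply Lemma \ref{lem:shear}, which gives (i).

Since $|\psi-p|\le1$, we have $|A^\psi\sd S_{g+p}|\le(r+1)L$ for $A\in\Cl$. Hence each function $\Ham(A^\psi)+W(S_{g+p})$ is Lipschitz with constant $\Delta\sqrt{2rL}$. This is preserved by taking the free energy and by averaging in $\theta$.
\end{proof}

We will use three standard facts about Gaussian variables \cite{BLM}. If $Z$ is Lipschitz with constant $\sigma$, then
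\begin{equation}\label{eq:conc}
\P(Z\ge\E Z+t)\le e^{-t^2/2\sigma^2}.
\end{equation}
The expected maximum of $n$ centered Gaussians of variance at most $\sigma^2$ is at most $\sigma\sqrt{2\log n}$. Finally, the Bessel and Poincar\'e inequalities give
\begin{equation}\label{eq:poinc}
\sum_p(\E\,\partial_pZ)^2\le\Var Z\le\E\sum_p(\partial_pZ)^2 .
\end{equation}

\section{A bound for the elastic energy}

To apply Lemma \ref{lem:class} we must know that $\En(A)$ is not much larger than $L$. This is the only step in which the two models need different arguments. The first is a chaining argument in the manner of \cite{LS,DW,OPW}. The second is a coarse graining by squares, as in \cite{FFS}.

\begin{lemma}\label{lem:apriori}
For every $m>0$ we have $\P(\En(A)>m\nu L)\le Ce^{-cm}$.
\end{lemma}

\begin{proof}
Let $\mathcal A_K$ be the finite class of admissible configurations with $\En\le KL$, and let $X_K=\max_{\mathcal A_K}W$. We claim that for $K\ge C\nu$,
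\begin{equation}\label{eq:claim}
\E X_K\le KL/8,\qquad T\log|\mathcal A_K|\le KL/8 .
\end{equation}
Assume this for the moment. By Lemma \ref{lem:crude}, $X_K$ is Lipschitz with constant $C\sqrt K L$. So $X_K\le KL/4$ outside an event of probability $e^{-cK}$. In that case $\Ham\ge KL/4$ on the shell $\{KL/2<\En\le KL\}$. As $\Ham(S_0)=0$, the shell has Gibbs probability at most $e^{-KL/8T}\le e^{-cK}$, and probability zero if $T=0$. Summing over $K=2m\nu,4m\nu,\dots$ proves the lemma for large $m$, which is enough.

We prove \eqref{eq:claim} first in (S). Let $r_j=CK2^{j(1+s)/2}$ for $0\le j\le N$. By Lemmas \ref{lem:crude} and \ref{lem:net}, with $B=1$, every $S_u\in\mathcal A_K$ has approximations $g_j$ with $\|u-g_j\|_1\le Cr_jL$, where $g_j$ is taken from a family of size $\exp(CL2^{-j})$. Since $u-g_0$ is an integer vector of norm at most $CKL$, we get $|\mathcal A_K|\le(CK)^L$. We now write
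\[
W(S_u)=\big(W(S_u)-W(S_{g_0})\big)+\sum_{j<N}\big(W(S_{g_j})-W(S_{g_{j+1}})\big)+W(S_{g_N}).
\]
The variance of $W(S_g)-W(S_{g'})$ is $\Delta^2\|g-g'\|_1$. Maximizing each term separately,
\[
\E X_K\le C\Delta L\sqrt{K\log(CK)}+C\Delta L\sqrt K\sum_j2^{j(s-1)/4}.
\]
Both parts of \eqref{eq:claim} follow for large $K$.

We turn to (I). A configuration is determined by the vertical edges along which the spin changes. For $A\in\mathcal A_K$ there are at most $L+2e(0,1)\le3KL$ of them, and they lie among the $CKL^4$ edges with $|z|\le KL/\kappa+1$. Hence $|\mathcal A_K|\le(CL^3)^{3KL}$. This gives the second part of \eqref{eq:claim} if $c_*$ is small.

Let $\Omega=\{-L^4\le z<L^4\}$. The sites outside $\Omega$ contribute to $W(A)$ at most
\[
\frac{\En(A)}{16}+\sum_{(x,z)\notin\Omega}\Big(\Delta|\xi_{(x,z)}|-\frac\kappa{16}|z+\tfrac12|\Big)_+,
\]
and the last sum has expectation at most $C$. Inside $\Omega$, let $f=1_A-1_{S_0}$, and let $f_j$ be obtained by averaging $f$ over the dyadic squares of side $2^j$. By \eqref{eq:transl} and Lemma \ref{lem:crude},
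\[
\|f_j-f_{j+1}\|_1\le C(2^j+2^{js}K)L\quad(j<N),\qquad\|f_N\|_1\le CKL^2 .
\]
Let $\Gamma$ be the maximum of $|Q|^{-1/2}|\sum_{p\in Q}\xi_p|$ over the dyadic squares $Q\subset\Omega$ of side at most $L$. Then $\E\Gamma\le C\sqrt N$. If a function $G$ on $\Omega$ is constant on the squares of side $2^j$, then $|\langle\xi,G\rangle|\le\Gamma2^{-j}\|G\|_1$. Since $s<1$, we obtain $|\langle\xi,f\rangle|\le C\Gamma(N+K)L$. Therefore
\[
\E X_K\le C\Delta\sqrt N\,(N+K)L+KL/16+C .
\]
For $K\ge CN$ and $c_*$ small, this is at most $KL/8$.
\end{proof}

\section{Roughness estimates}

For the couplings considered here, the ordered phase is known to survive a weak random field \cite{DHM}. In the absence of a field there are no Dobrushin states \cite{CELR}. A disordered long range chain with quadratic energy is studied in \cite{CDFL}. We know of no published determination of the roughness exponent in (S) or (I).

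Let
\[
M=\max\Big(\max_{1\le\ell\le L}\frac{w(\ell)}{\rho(\ell)},\ \frac{\|u\|_1}{L\rho(L)}\Big).
\]

\begin{thm}\label{thm:rough}
In both models, the following hold for every $m\ge1$.
\begin{enumerate}
\item[i.] $\P(M>m)\le Ce^{-cm}$.
\item[ii.] If $1\le\ell\le L$ and $a(\ell)\ge Cm^2b(\ell)$, then $\P\big(w(\ell)\le a(\ell)/m\big)\le Ce^{-cm}$.
\end{enumerate}
In particular, if $\ell\le L$ and $a(\ell)\ge C_0b(\ell)$, then
\[
c\,\Delta^{2/3}\ell^{(1+2s)/3}\le\E\,w(\ell)\le C\,\Delta^{2/3}\ell^{(1+2s)/3}.
\]
\end{thm}

For the upper bound we need a frequency decomposition. Let $\chi$ be smooth and even, equal to $1$ on $[-\pi,\pi]$, and supported in $(-2\pi,2\pi)$. Let $P_j$ be the Fourier multiplier $\chi(2^jk)$ on $\Z_L$, where $k\in\frac{2\pi}L\Z\cap(-\pi,\pi]$. Then $P_0$ is the identity and $P_N$ is the mean. We put $\Pi_j=P_j-P_{j+1}$ for $j<N$ and $\Pi_N=P_N$, so that $u=\sum\Pi_ju$. Bernstein's inequality reads
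\begin{equation}\label{eq:bern}
\|\delta_t\Pi_ju\|_1\le C\min(1,|t|2^{-j})\|\Pi_ju\|_1 .
\end{equation}

\begin{lemma}\label{lem:test}
Let $\ell=2^j\le L$ and $h>0$. There is a family of at most $e^{CL/\ell}$ functions $\varphi$ satisfying \eqref{eq:phi} such that, for every $u$, one of them has
\[
\langle u,\Lambda\varphi\rangle\le-ch\ell^{-1-s}\|\Pi_ju\|_1 .
\]
\end{lemma}

\begin{proof}
The symbol of $\Lambda$ is $\kappa+\lambda(k)$, with $\lambda(k)=2\sum_{t\neq0}J_t(1-\cos kt)$. By the classical expansion of the polylogarithm, in $|k|<2\pi$ the function $\lambda$ is a positive multiple of $|k|^{1+s}$ plus an even analytic function vanishing at $0$. So on $[-\pi,\pi]$ we have $\lambda\asymp|k|^{1+s}$ and $|\lambda^{(i)}|\le C_i|k|^{1+s-i}$.

For $j<N$, the symbol of $\ell^{-1-s}\Lambda^{-1}\Pi_j$ is therefore smooth and periodic, it is supported where $|k|\asymp1/\ell$, and its derivatives of order $i$ are $O(\ell^i)$. Its kernel has $\|\cdot\|_1$ norm at most $C$, and the first difference of the kernel has norm at most $C/\ell$. The same holds for $j=N$ by the choice of $\kappa$. Hence, if $c_0$ is small and $|f|\le1$, the function
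\[
\varphi=-c_0h\ell^{-1-s}\Lambda^{-1}\Pi_jf
\]
satisfies \eqref{eq:phi}, and $\langle u,\Lambda\varphi\rangle=-c_0h\ell^{-1-s}\langle\Pi_ju,f\rangle$.

Let $f$ range over the functions with values $\pm1$ that are constant on the dyadic blocks of length $\max(1,2^{j-j_0})$. If the constant $j_0$ is large, \eqref{eq:bern} shows that $\Pi_ju$ differs from its block averages by at most $\frac12\|\Pi_ju\|_1$. Taking for $f$ the signs of these averages, we get $\langle\Pi_ju,f\rangle\ge\frac12\|\Pi_ju\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough} (i)]
We set
\[
h_j=a(2^j)+2^{js},\qquad q_j=\sqrt{h_j\,\rho(2^j)}+\nu2^{js}.
\]
Then $h_j\le q_j\le2\rho(2^j)$, and $h_j$ grows geometrically. Splitting the sum at $2^j=\ell$ and using $\zeta<1$, we see that $\sum_j\min(1,\ell2^{-j})q_j\le C\rho(\ell)$ for $1\le\ell\le L$. By \eqref{eq:bern}, if $M>m$ there is a $j$ with
\begin{equation}\label{eq:big}
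\|\Pi_ju\|_1\ge cmq_jL .
\end{equation}

Let $\eps$ be a small constant, chosen below. By Lemma \ref{lem:apriori} and a dyadic summation in $m$, it is enough to bound by $Ce^{-cm}$, for large $m$, the probability that
\[
m<M\le2m,\qquad\En(A)\le\eps m\nu L .
\]
Take such an $A$, and a $j$ as in \eqref{eq:big}. We abbreviate $\ell=2^j$, $n=L/\ell$, $h=h_j$, and $\tau=hq_j\ell^{-1-s}L$. Lemma \ref{lem:net} applies with $r=2m\rho(\ell)$ and $B=1$, because $\rho(L)\le n\rho(\ell)$. Together with \eqref{eq:graph} and Lemma \ref{lem:test}, it shows that
\begin{equation}\label{eq:class}
\En(A)\le\eps m\nu L,\qquad|A\sd S_g|\le Cm\rho(\ell)L,\qquad\langle u,\Lambda\varphi\rangle\le-3c_1m\tau
\end{equation}
for one of at most $e^{Cn}$ deterministic pairs $(g,\varphi)$. The constant $c_1>0$ does not depend on $\eps$.

Fix a pair, and let $\Cl$ be the class of all admissible configurations that satisfy \eqref{eq:class}. We may assume that it is not empty. Let $Z=F(\Cl,\varphi)-F(\Cl)$. Since $h\le q_j$ and $\nu\ell^s\le q_j$, Lemma \ref{lem:class} (i) gives
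\[
\E Z\le-3c_1m\tau+C(1+\eps m)\tau\le-2c_1m\tau,
\]
if we choose first $\eps$ small and then $m$ large. By Lemma \ref{lem:class} (ii), applied to $\varphi$ and to $0$, and since $|\varphi|\le h\le\rho(\ell)$, the Lipschitz constant of $Z$ is at most $C\Delta\sqrt{m\rho(\ell)L}$. The definition of $a$ enters through
\[
\frac{\tau^2}{\Delta^2\rho(\ell)L}\ge\frac{h^3}{\Delta^2\ell^{1+2s}}\cdot\frac L\ell\ge n .
\]
By \eqref{eq:conc}, $Z\le-c_1m\tau$ outside an event of probability $e^{-cmn}$. Now $F(\Cl)-F\ge-Z$ and $\tau\ge n$, so \eqref{eq:gibbs} gives $\P(A\in\Cl)\le2e^{-cmn}$. We sum over the $e^{Cn}$ pairs and over $n=1,2,4,\dots,L$. For large $m$ the total is at most $Ce^{-cm}$.
\end{proof}

For the lower bound we shear in two opposite directions, so that the linear terms of Lemma \ref{lem:class} cancel. This device is familiar from proofs of delocalization; see for instance \cite{DEHP}.

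\begin{proof}[Proof of Theorem \ref{thm:rough} (ii)]
We may assume that $m$ is large and that $\ell$ is a power of two. We will fix small constants $0<\eps\le\gamma\le1$. Let $m'$ be the power of two in $[m,2m)$, and put
\[
\ell'=\ell/m',\qquad n=L/\ell',\qquad a'=a(\ell'),\qquad r=\eps a',\qquad
U=(a')^2(\ell')^{-s}=\Delta\sqrt{a'\ell'}.
\]
If the constant in the hypothesis is at least $2/\eps$, then
\begin{equation}\label{eq:room}
r\ge mb(\ell).
\end{equation}
In particular $\gamma a'$ and $\ell'$ are large, and $U\ge1$. Since $\zeta<1$, we also have $a(\ell)/m\le r$ for large $m$.

By (i) and Lemma \ref{lem:apriori}, it suffices to consider configurations with $w(\ell)\le r$, $M\le m$ and $\En(A)\le m\nu L$. Lemma \ref{lem:net} applies to them at the scale $\ell$, with $B=4m^2/\eps$. By \eqref{eq:graph} and \eqref{eq:room}, each of them belongs to one of at most $Be^{CL/\ell}$ classes
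\[
\Cl=\{A\text{ admissible}:\ \En(A)\le m\nu L,\ |A\sd S_g|\le CrL\}.
\]
We will prove $\P(A\in\Cl)\le3e^{-cn}$. As $n\ge mL/\ell$, this finishes the proof.

Divide $\Z_L$ into $n$ blocks $[x_i,x_i+\ell')$. Let $\varphi_i$ be equal to $\gamma a'\min(x-x_i,\,x_i+\ell'-x)/\ell'$ on the $i$th block, and to zero elsewhere. With $p_i=\lfloor\varphi_i\rfloor$, the variables
\[
G_i=W(S_{g+p_i})+W(S_{g-p_i})-2W(S_g)
\]
are independent centered Gaussians of variance $2\Delta^2\|p_i\|_1\ge c\gamma U^2$. So there is an absolute constant $c_2>0$ such that, with probability at least $1-e^{-cn}$,
\begin{equation}\label{eq:gain}
\max_{\sigma\in\{0,1\}^n}\sum\sigma_iG_i=\sum(G_i)_+\ge3c_2\sqrt\gamma\,nU .
\end{equation}

For $\sigma\in\{0,1\}^n$ let $\varphi_\sigma=\sum\sigma_i\varphi_i$ and
\[
Z_\sigma=F(\Cl,\varphi_\sigma)+F(\Cl,-\varphi_\sigma)-2F(\Cl),\qquad Y_\sigma=Z_\sigma+\sum\sigma_iG_i .
\]
We apply Lemma \ref{lem:class} at the scale $\ell'$, with $h=\gamma a'$ and $K=m\nu$. By \eqref{eq:room}, $K\le\eps a'(\ell')^{-s}\le h(\ell')^{-s}$. The terms containing $\bar u$ cancel, and we get
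\[
\E Y_\sigma\le C\gamma^2nU\le c_2\sqrt\gamma\,nU,
\]
where the last inequality fixes $\gamma$. By part (ii) of the same lemma, $Y_\sigma$ is Lipschitz with constant $C\Delta\sqrt{rL}=C\sqrt{\eps n}\,U$. Hence
\[
\P\Big(\max_\sigma Y_\sigma\ge2c_2\sqrt\gamma\,nU\Big)\le2^ne^{-c\gamma n/\eps}\le e^{-n},
\]
where the last inequality fixes $\eps$. Outside this event, and if \eqref{eq:gain} holds, some $\sigma$ has $Z_\sigma\le-c_2\sqrt\gamma\,nU$. Then $F(\Cl)-F\ge-Z_\sigma/2\ge cn$, and we conclude by \eqref{eq:gibbs}.
\end{proof}

The upper bound for $\E\,w(\ell)$ follows by integrating (i). The lower bound follows from (ii) with one large value of $m$.

\section{Fluctuations of the free energy}

The exponent of the free energy is predicted to be $(1+\zeta)/2=2\zeta-s$. For the Dirichlet energy, the analogous relations are proved in \cite{DEP}. Here they follow from Theorem \ref{thm:rough}.

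\begin{thm}\label{thm:energy}
In both models, if $a(L)\ge C_0b(L)$, then
\[
c\,\Delta^{4/3}L^{(2+s)/3}\le\sqrt{\Var F}\le C\,\Delta^{4/3}L^{(2+s)/3}.
\]
\end{thm}

\begin{proof}
We write $a=a(L)$, and we must show that $\Var F\asymp\Delta^2aL$. The derivative $\partial_pF$ is the Gibbs average of $-\Delta(1_A-1_{S_0})(p)$, and its sign is determined by $p$. So \eqref{eq:poinc} gives
\begin{equation}\label{eq:var}
\Delta^2\sum_p\P(p\in A\sd S_0)^2\le\Var F\le\Delta^2\,\E|A\sd S_0| .
\end{equation}
To justify this with infinitely many variables, we apply \eqref{eq:poinc} to $F(\mathcal A_K)$ and let $K\to\infty$. These free energies decrease to $F$. Their squared gradients are at most $2\Delta^2/\kappa$ times the unrestricted Gibbs average of $\En$, which is integrable by Lemma \ref{lem:apriori}.

By \eqref{eq:graph}, Lemma \ref{lem:apriori} and Theorem \ref{thm:rough} (i), we have $\E|A\sd S_0|\le CaL$. This is the upper bound.

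For the lower bound we fix a constant $m$ such that, when $C_0$ is large, the event
\[
M\le m,\qquad\En(A)\le m\nu L,\qquad w(L)\ge a/m
\]
has probability at least $1/2$. On this event $\|u\|_1\ge aL/2m$. We apply Lemma \ref{lem:net} with $\ell=\delta L$, $r=m\rho(\ell)$ and $B=1$, where $\delta$ is a small dyadic constant. Using \eqref{eq:graph}, we obtain a function $g$, constant on blocks of length $\delta L$, such that
\[
\|u-g\|_1\le|A\sd S_g|\le Cm\big(\delta^\zeta a+b(L)\big)L\le\frac{aL}{8m},
\]
provided that $\delta$ is small and then $C_0$ is large. It follows that $3aL/8m\le\|g\|_1\le CaL$, and that $|g|\le\|g\|_1/(\delta L)\le Ca$. Thus $S_g\sd S_0$ lies in the slab $|z|\le Ca$, and at least $aL/4m$ of its sites belong to $A\sd S_0$. Consequently
\[
\sum_{p\text{ in the slab}}\P(p\in A\sd S_0)\ge\frac{aL}{8m}.
\]
The slab has at most $CaL$ sites. By the Cauchy--Schwarz inequality, the left side of \eqref{eq:var} is at least $c\Delta^2aL$.
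\end{proof}

\section{Other couplings and stronger fields}\label{sec:other}

The exponents do not depend on the short range part of the interaction. Suppose we add to $J$ a nonnegative even function of finite support, for instance a nearest neighbor coupling. This adds a nonnegative term to $\En$, so the lemmas of Sections 2 and 4 remain true. In Lemma \ref{lem:shear}, replacing $k$ by $k-\eta$ changes $|A_x\sd(A_{x-t}+k)|$ by at most $|\eta|\,|A_{x-t}\sd(A_{x-t}+1)|$. By \eqref{eq:eta} and \eqref{eq:transl}, the new term increases on average by at most $C(h/\ell)(L+\En(A))$, an error that is already present. Hence both theorems hold for these couplings, with constants that depend on the added function.

The restriction on $\Delta$ and $T$ in (I) is used only in Lemma \ref{lem:apriori}, but it cannot be dropped there. At fixed $\Delta$ each phase contains a positive density of droplets of the other, and a shear distorts all of them. One would have to let the droplets relax after shearing, and control their response to the long range field of the wall. We expect \eqref{eq:a} to describe the wall of the Ising model for all small fixed $\Delta$ and $T$, but we have not proved it.

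\end{document}
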